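\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\dM}{\mathcal{M}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\dC}{\mathcal{C}}
\newcommand{\dK}{\mathcal{K}}
\newcommand{\dO}{\mathcal{O}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf A short proof of the classification of wall divisors\\ on orbifolds of Nikulin-type}
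\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Menet and Rie\ss{} which describes the wall divisors on
irreducible symplectic orbifolds of Nikulin-type. One application of Eichler's criterion brings every
negative class to one of three normal forms. These are tested on non-projective orbifolds which are
quotients of a blow-up of the square of a K3 surface. No Mori cone has to be computed.
\end{abstract}

\section{Introduction}
\subsection{Motivations and main result}
Much of the theory of hyperk\"ahler manifolds is now available for \emph{irreducible symplectic
orbifolds}. These are the compact K\"ahler spaces with quotient singularities in codimension at least $4$
whose smooth locus is simply connected and has its holomorphic $2$-forms spanned by a symplectic form.
In particular, they satisfy a global Torelli theorem (\cite{Men20}, \cite{MR20}). To use this theorem one
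has to recognize K\"ahler classes, which is the purpose of the following notion, due to Mongardi
\cite{Mon15} in the smooth case.

\begin{defi}[{\cite[Definition 4.5]{MR20}}]
A \emph{wall divisor} on an irreducible symplectic orbifold $Y$ is a class $D\in\Pic(Y)$ of negative
Beauville--Bogomolov square such that no image of $D$ under a Hodge monodromy operator is orthogonal to
a class of the birational K\"ahler cone $\BK_Y$.
\end{defi}

Let $\iota$ be a symplectic involution on a manifold $X$ of $K3^{[2]}$-type. Its fixed locus consists of a
K3 surface $\Sigma$ and $28$ points \cite[Theorem 4.1]{Mon12}. Blowing up the image of $\Sigma$ in
$X/\iota$ gives an irreducible symplectic orbifold $M'$ \cite[Proposition 3.8]{Men20}, called a
\emph{Nikulin orbifold}. Its deformations are said to be \emph{of Nikulin-type}. By \cite{Men15}, their
Beauville--Bogomolov lattice is
$$\Lambda:=U(2)^3\oplus E_8(-1)\oplus(-2)^2.$$
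Our aim is a simpler proof of the following theorem.

\begin{thm}[Menet--Rie\ss{} \cite{MR22}]\label{main}
Let $\cW_0$ be the set of classes $D\in\Lambda$ which satisfy one of the conditions
$$\begin{array}{lll}
q(D)=-2, & \div(D)=1;&\\
q(D)=-4, & \div(D)=2;&\\
q(D)=-6, & \div(D)=2;&\\
q(D)=-12, & \div(D)=2, & \text{and } D_{U(2)^3} \text{ is divisible by } 2.
\end{array}$$
For every orbifold $Y$ of Nikulin-type and every isometry $\psi\colon H^2(Y,\Z)\to\Lambda$, the set of
primitive wall divisors of $Y$ is $\psi^{-1}(\cW_0)\cap\Pic(Y)$.
\end{thm}

The proof in \cite{MR22} sorts the classes of $\Lambda$ into nine families by working through a chain of
three lattices. It then determines the extremal curves on several Nikulin orbifolds, which requires the
study of a number of ruled surfaces inside them. The last cases are settled with a projective elliptic K3
surface and a theorem of Lehn--Mongardi--Pacienza on reflections in prime exceptional divisors. The
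monodromy group has since been shown to be maximal by Brandhorst--Menet--Muller \cite{BMM} and by Nanni
\cite{Nan}, but both proofs start from the orbit classification of \cite{MR22}.

We use none of these results. Concerning orbifolds, we only assume the general theory of \cite{Men20} and
\cite{MR20}, and the computation of the lattice in \cite{Men15}.

Several ideas are nevertheless taken from \cite{MR22}. This is the case for the plan of moving a class by
monodromy to an orbifold built from a K3 surface with few curves, a method which Amerik--Verbitsky
\cite{AV} applied to Hilbert schemes. It is also the case for the involution $\kappa$, the monodromy
operators of Corollary \ref{inherited}, the lattice $N$, the surfaces with at most two curves in Section
\ref{examples}, the argument of Lemma \ref{tests} (c), and the explicit curve and divisor used in Lemmas
\ref{segment} (i) and \ref{divisorial}. All that we need about them is proved below. Constructing
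symplectic orbifolds from quotients of the square of a K3 surface goes back to Fujiki
\cite[Section 13]{Fuj}.

\subsection{Organization of the paper and sketch of the proof}
Section \ref{reminders} states the general results that we quote. The proof is then shortened at three
places.

In Section \ref{nikulin}, we write the Nikulin orbifold of a K3 surface $S$ as a quotient of the blow-up
of $S\times S$ along the diagonal and the graph of the involution. The two centers play symmetric roles.
This provides at once some K\"ahler classes and a regular involution $\kappa$ exchanging the two
exceptional divisors.

In Section \ref{examples}, we consider a single family of non-projective examples. Instead of listing
extremal curves, we follow one segment of classes and check that it leaves the K\"ahler cone. One explicit
curve suffices for this.

In Section \ref{orbits}, we observe that, thanks to $\kappa$, the monodromy group contains the Eichler
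transvections of a sublattice of finite index in $\Lambda$. Hence the orbits are controlled by Eichler's
criterion alone.

Section \ref{end} concludes. We first show that all primitive wall divisors lie in $\cW_0$. This leaves
essentially one candidate for the wall crossed by each segment, and the other classes of $\cW_0$ come
from effective divisors.

\subsection{Notation and convention}
\begin{itemize}
\item The forms on $\Lambda$ and on the second cohomology of an orbifold are written $q$ and
$(\cdot,\cdot)_q$. For the other lattices we use a dot.
\item For $D\in\Lambda$, the \emph{divisibility} $\div(D)$ is the positive generator of $(D,\Lambda)_q$,
and $D_{U(2)^3}$ is the component of $D$ in $U(2)^3$.
\item We write $\Pic(Y)=H^{1,1}(Y)\cap H^2(Y,\Z)$; divisibilities of its elements are computed in
$H^2(Y,\Z)$. We omit a marking from the notation once it has been fixed.
\end{itemize}

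\section{Reminders}\label{reminders}
\subsection{K\"ahler cone and wall divisors}
Let $Y$ be an irreducible symplectic orbifold of dimension $4$ with $b_2(Y)\geq5$. We denote by $\dK_Y$
its K\"ahler cone, by $\dC_Y$ its positive cone and by $\cW_Y$ the set of its primitive wall divisors. The
cone $\BK_Y$ is the union of the pull-backs of the K\"ahler cones of the irreducible symplectic orbifolds
bimeromorphic to $Y$. The Fujiki relation $\alpha^4=\lambda q(\alpha)^2$, where $\lambda>0$
\cite[Theorem 3.17]{Men20}, gives by polarization
\begin{equation}\label{fujiki}
\alpha^3\cdot\beta=\lambda\, q(\alpha)\,(\alpha,\beta)_q .
\end{equation}

\begin{thm}[{\cite[Corollaries 4.8 and 4.14, Theorem 4.1, Lemmas 3.2 and 3.4]{MR20}}]\label{general}
\
\begin{itemize}
\item[(i)] Let $\cW$ be the union of the sets $\psi(\cW_Y)$, where $(Y,\psi)$ runs through a connected
component of the moduli space of marked orbifolds. Then $\cW_Y=\psi^{-1}(\cW)\cap\Pic(Y)$ for every
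$(Y,\psi)$ in this component.
\item[(ii)] A class of $\dC_Y$ is K\"ahler if and only if it pairs positively with every wall divisor which
pairs positively with $\dK_Y$.
\item[(iii)] A class of $\dC_Y$ which has positive degree on every curve is K\"ahler.
\item[(iv)] A bimeromorphic map between irreducible symplectic orbifolds is an isomorphism in codimension
$1$ and induces an isometry on the second cohomology.
\end{itemize}
\end{thm}

We will decide whether a class is a wall divisor by means of three tests.

\begin{lemme}\label{tests}
\
\begin{itemize}
\item[(a)] A class orthogonal to a K\"ahler class is not a wall divisor.
\item[(b)] If $\alpha\in\dK_Y$ and $\beta\in\dC_Y\smallsetminus\dK_Y$, then some point of the segment
$[\alpha,\beta]$ is orthogonal to a primitive wall divisor.
\item[(c)] Let $D\in\Pic(Y)$ with $q(D)<0$. Assume that each class of $\Pic(Y)$ with the same square and
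divisibility as $D$ has a positive or negative multiple which is effective. Then $D$ is a wall divisor.
\end{itemize}
\end{lemme}
\begin{proof}
Statement (a) follows from the definition and (b) from Theorem \ref{general} (ii). By \eqref{fujiki}, a
non-zero effective divisor pairs positively with all K\"ahler classes. By Theorem \ref{general} (iv), it
then pairs positively with all of $\BK_Y$. This gives (c), since Hodge monodromy operators preserve
$\Pic(Y)$, squares and divisibilities.
\end{proof}

\subsection{Torelli theorems in the smooth case}
Let $\Lambda_{K3}:=U^3\oplus E_8(-1)^2$ and $L:=\Lambda_{K3}\oplus\Z\delta$ with $\delta^2=-2$.

\begin{thm}[{\cite[Chapter VIII]{BHPV}}]\label{K3}
Let $\sigma\in\Lambda_{K3}\otimes\C$ be a period and let $\omega$ be a real class of positive square
orthogonal to $\sigma$. Assume that no $(-2)$-class is orthogonal to both. Then there is a marked K3
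surface $S$ with period $\sigma$ on which $\omega$ is K\"ahler, and every isometry of $\Lambda_{K3}$ fixing
$\sigma$ and $\omega$ is induced by a unique automorphism of $S$. If $\Pic(S)$ contains no $(-2)$-class,
then $\dK_S=\dC_S$.
\end{thm}

Let $\dM_L$ be the moduli space of marked manifolds of $K3^{[2]}$-type and $\cP\colon\dM_L\to\dD_L$ its
period map.

\begin{thm}\label{smooth}
\
\begin{itemize}
\item[(i)] The space $\dM_L$ has two connected components, distinguished by the orientation of the positive
three-space spanned by the real and imaginary parts of the period and a class of the positive cone. On each
of them $\cP$ is a surjective local isomorphism (\cite[Section 4, Lemma 9.2]{Mar},
\cite[Theorem 8.1]{Huy}).
\item[(ii)] Two points of one component coincide if they have the same period and their K\"ahler cones meet
in $L\otimes\R$ (\cite[Theorem 1.3]{Mar}).
\item[(iii)] An automorphism of a manifold of $K3^{[2]}$-type acting trivially on $H^2$ is the identity
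(\cite[Proposition 10]{Bea}, \cite[Theorem 2.1]{HT}).
\item[(iv)] The K\"ahler cone of such a manifold is cut out in the positive cone by integral
$(1,1)$-classes of square $-2$ or $-10$ (\cite[Proposition 2.12]{Mon15}).
\end{itemize}
\end{thm}

\subsection{Eichler's criterion}
Let $K=U\oplus K_1$ be an even lattice such that $K_1$ contains a copy of $U$, and let $u_1,u_2$ be the
standard isotropic basis of the first summand. For $a\in K_1$, the \emph{Eichler transvection}
$$t(u_j,a)\colon x\longmapsto x-(a\cdot x)u_j+(u_j\cdot x)a-\tfrac12a^2(u_j\cdot x)u_j$$
is an isometry of $K$, and $t(u_j,a+b)=t(u_j,a)\,t(u_j,b)$.

\begin{thm}[{\cite[Proposition 3.3 (i)]{GHS}}]\label{eichler}
Let $v,w\in K$ be primitive, with $v^2=w^2$, $v\cdot K=w\cdot K=d\Z$ and $v\equiv w \pmod{dK}$. Then some
product of transvections $t(u_j,a)$, with $j\in\{1,2\}$ and $a\in K_1$, maps $v$ to $w$.
\end{thm}

\section{The Nikulin orbifolds}\label{nikulin}
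\subsection{The lattice of Nikulin orbifolds}
Let $(X,\iota)$ be as in the introduction and let $r\colon\widetilde X\to X$ be the blow-up of $\Sigma$.
Then $M'$ is the quotient of $\widetilde X$ by the induced involution; let $\pi\colon\widetilde X\to M'$ be
the quotient map. For $x\in H^2(X,\R)$ we put $x':=\pi_*r^*x$, so that $\pi^*x'=r^*(x+\iota^*x)$. We denote
by $\Sigma'$ the class of the branch divisor, so that $\pi^*\Sigma'$ is twice the exceptional divisor of
$r$. Since $\pi^*$ identifies $H^2(M',\Q)$ with the invariant part of $H^2(\widetilde X,\Q)$, we have
$$H^2(M',\Q)=\{x'\mid x\in H^2(X,\Q)\}\oplus\Q\Sigma',$$
and $x'=0$ if and only if $\iota^*x=-x$.

We imitate this on the abstract lattices. Let $i$ be the involution of $L$ exchanging the two copies of
$E_8(-1)$. Its invariant lattice is $L^i\simeq U^3\oplus E_8(-2)\oplus(-2)$ and its anti-invariant lattice
is $E^a\simeq E_8(-2)$. Note that all squares in $E^a$ are divisible by $4$. Let $\eps_1,\eps_2$ generate
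the two $(-2)$-summands of $\Lambda$ and put
$$\delta':=\eps_1+\eps_2,\qquad \Sigma':=\eps_1-\eps_2.$$
For $x=(y,e_1,e_2)+n\delta\in L$ we put $x':=y+(e_1+e_2)+n\delta'\in\Lambda$. The map $x\mapsto x'$ has
kernel $E^a$, sends $\Lambda_{K3}$ onto $U(2)^3\oplus E_8(-1)$ and satisfies
\begin{equation}\label{form}
(x',z')_q=x\cdot(z+iz).
\end{equation}

Fix a component $\dM_L^o$ of $\dM_L$. Let $\dM^i\subset\dM_L^o$ be the set of pairs $(X,\varphi)$ such that
$\varphi^{-1}i\varphi=\iota^*$ for a symplectic involution $\iota$ of $X$. For such a pair we define an
isomorphism
$$\varphi'\colon H^2(M',\Q)\longrightarrow\Lambda\otimes\Q,\qquad x'\longmapsto\varphi(x)',\quad
\Sigma'\longmapsto\Sigma'.$$
We call a point of $\dM^i$ \emph{natural} if $X=S^{[2]}$ and both the involution and the marking come from
the K3 surface $S$, with $2\delta$ the class of the Hilbert--Chow divisor. Examples are given by Lemma
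\ref{existence}. The computation of the Beauville--Bogomolov lattice can be stated as follows.

\begin{thm}[{\cite[Theorems 2.5 and 2.39, Propositions 2.9, 2.10 and 2.13]{Men15}}]\label{lattice}
If $(X,\varphi)\in\dM^i$ is natural, then $\varphi'$ restricts to an isometry $H^2(M',\Z)\to\Lambda$.
\end{thm}

\subsection{A symmetric description starting from $S\times S$}
Consider a natural point, coming from a K3 surface $S$ with a symplectic involution $\iota$. Let $\Delta$ be
the diagonal of $S\times S$ and $\Gamma$ the graph of $\iota$. We set
$$Z:=\Bl_\Delta(S\times S)\times_{S\times S}\Bl_\Gamma(S\times S).$$
Let $p_1,p_2\colon Z\to S$ be the projections, and let $E_\Delta,E_\Gamma\subset Z$ be the preimages of
$\Delta$ and $\Gamma$. The exchange $\tau$ of the two factors and $\iota\times\iota$ generate a group
$G\simeq(\Z/2\Z)^2$ which acts on $Z$.

\begin{lemme}\label{model}
The space $Z$ is smooth and $Z/G\simeq M'$. For $x\in H^2(S,\R)$, the quotient map $\gamma\colon Z\to M'$
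satisfies
\begin{equation}\label{pullback}
\gamma^*x'=p_1^*(x+\iota^*x)+p_2^*(x+\iota^*x),\qquad \gamma^*\delta'=2E_\Delta,\qquad
\gamma^*\Sigma'=2E_\Gamma.
\end{equation}
Moreover, $\id\times\iota$ induces an involution $\kappa$ of $M'$ which fixes these classes $x'$ and
exchanges $\delta'$ and $\Sigma'$.
\end{lemme}
\begin{proof}
We have $S^{[2]}=\Bl_\Delta(S\times S)/\tau$. We claim that $Z$ is smooth and that $Z/\tau\to S^{[2]}$ is
the blow-up of $\Sigma$. This is clear away from $\Delta\cap\Gamma$, because there $\Sigma$ is the image of
$\Gamma$, on which $\tau$ acts freely. Near a point of $\Delta\cap\Gamma$, linearize $\iota$ as
$z\mapsto-z$ on $\C^2$ and use the coordinates $u=z_1+z_2$, $v=z_1-z_2$ on $S\times S$. Then
$\Gamma=\{u=0\}$, $\Delta=\{v=0\}$ and $\tau(u,v)=(u,-v)$. With $V:=\Bl_0\C^2$, we have locally
$$Z=V\times V,\qquad Z/\tau=V\times(V/\pm1),\qquad S^{[2]}=\C^2\times(V/\pm1),\qquad
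\Sigma=\{0\}\times(V/\pm1).$$
This proves the claim, and hence $Z/G\simeq M'$. The pull-backs to $Z$ of $x$, of $\delta$ and of the
exceptional divisor of $r$ are $p_1^*x+p_2^*x$, $E_\Delta$ and $E_\Gamma$, which gives \eqref{pullback}.
Finally, $\id\times\iota$ exchanges $\Delta$ and $\Gamma$ and normalizes $G$. So it acts on $Z$ and on $M'$,
and its action on $H^2(M',\Z)$ is read off from \eqref{pullback}.
\end{proof}

\begin{lemme}\label{kahler}
Let $\omega$ be an invariant K\"ahler class on $S$. Then $\alpha:=\omega'-s\delta'-t\Sigma'$ is a K\"ahler
class on $M'$ for all sufficiently small $s,t>0$.
\end{lemme}
\begin{proof}
Put $h:=p_1^*\omega+p_2^*\omega$. For small $s,t>0$, the classes $h-2sE_\Delta$ and $h-2tE_\Gamma$ are
K\"ahler on $\Bl_\Delta(S\times S)$ and $\Bl_\Gamma(S\times S)$ respectively. Since $Z$ is a submanifold of
the product of these blow-ups, their sum $\gamma^*\alpha$ is K\"ahler on $Z$. Hence $\alpha$ is positive on
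all curves, and $\alpha^3\cdot\beta>0$ for $\beta\in\dK_{M'}$. As $q(\alpha)=2\omega^2-4s^2-4t^2>0$,
equation \eqref{fujiki} gives $\alpha\in\dC_{M'}$. We conclude with Theorem \ref{general} (iii).
\end{proof}

\subsection{Inherited monodromy operators}
The next statement follows from the density argument which is usual for K3 surfaces with a group action;
compare also \cite{Mon12}.

\begin{prop}\label{connected}
The pairs $(M',\varphi')$, for $(X,\varphi)\in\dM^i$, are marked orbifolds. They all lie in one connected
component $\dM^o_\Lambda$ of the moduli space of marked orbifolds.
\end{prop}
\begin{proof}
Let $\dD^i\subset\dD_L$ be the period domain of $L^i$. It is connected, as $L^i$ has signature $(3,12)$.
For $(X,\varphi)\in\dM^i$, the involution $\iota$ acts on the universal deformation of $X$, and $\cP$
identifies its fixed locus in the base with an open subset of $\dD^i$. Over this locus, $\iota$ extends to
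a symplectic involution of each fiber. So $\cP\colon\dM^i\to\dD^i$ is a local homeomorphism. Blowing up the
smooth family of fixed surfaces and taking the quotient, we get a deformation of $M'$ in which $\varphi'$
is locally constant. In view of Theorem \ref{lattice}, it is therefore enough to show that $\dM^i$ is
connected.

Let $\Omega\subset\dD^i$ be the set of periods $\sigma$ with $\sigma^\perp\cap L=E^a$. It is the complement
of countably many complex hypersurfaces. So it is connected, and its preimage in $\dM^i$ is dense. By
Theorem \ref{smooth} (iv), a manifold with period in $\Omega$ has $\dK_X=\dC_X$. By parts (i) and (ii),
each $\sigma\in\Omega$ thus has exactly one preimage $(X,\varphi)$ in $\dM^o_L$. Since $i$ fixes a positive
three-space, $(X,i\varphi)$ is also such a preimage. Hence $i$ is induced by an automorphism of $X$, which
is a symplectic involution by part (iii), and $(X,\varphi)\in\dM^i$. The local homeomorphism
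$\dM^i\to\dD^i$ is therefore bijective over $\Omega$, so $\dM^i$ has a connected dense subset.
\end{proof}

From now on, $\cW\subset\Lambda$ is the set attached to $\dM^o_\Lambda$ in Theorem \ref{general} (i), and
$\Mon\subset O(\Lambda)$ is the stabilizer of $\dM^o_\Lambda$. The group $\Mon$ preserves $\cW$. It
contains the isometry induced by $\kappa$, which we still denote by $\kappa$.

\begin{cor}\label{inherited}
Let $g\in O(L)$ commute with $i$ and preserve the orientation of positive three-spaces. Then
$g'(x'):=g(x)'$ and $g'(\Sigma'):=\Sigma'$ define an element $g'\in\Mon$.
\end{cor}
\begin{proof}
If $(X,\varphi)\in\dM^i$, then $(X,g\varphi)\in\dM^i$ and $(g\varphi)'=g'\varphi'$.
\end{proof}

\section{Wall divisors in a family of examples}\label{examples}
\subsection{Construction of the examples}
\begin{defi}
A class $c=(y,e,0)\in\Lambda_{K3}$ is \emph{reduced} if $y$ is a primitive vector of the first copy of $U$,
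$e^2\in\{0,-2,-4\}$, and $q(c')\leq0$.
\end{defi}
For a reduced class $c$, the vector $c'=y+e$ is primitive. Its divisibility is $2$ if $e=0$ and $1$
otherwise. Moreover
\begin{equation}\label{square}
q(c')=2y^2+e^2=2c^2-e^2 .
\end{equation}
In particular $c^2\leq0$, with equality only if $e=0$.

\begin{lemme}\label{existence}
Let $c$ be reduced. There is a natural point of $\dM^i$ whose K3 surface $S$ satisfies $\Pic(S)=\Z c+E^a$
and has an invariant K\"ahler class $\omega$ with $\omega\cdot c=1$ and $\omega^2>4$. Its Nikulin orbifold
$M'_c$ satisfies
$$\Pic(M'_c)=\Z c'\oplus\Z\eps_1\oplus\Z\eps_2.$$
\end{lemme}
\begin{proof}
The sublattice $P:=\Z c+E^a$ is the preimage of $\Z c'$ in $\Lambda_{K3}$, so it is primitive. Since
$P^\perp$ contains $U^2$, there are periods $\sigma$ orthogonal to $P$, and a very general one satisfies
$\sigma^\perp\cap\Lambda_{K3}=P$. Being orthogonal to $E^a$, it is invariant. The invariant real classes
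orthogonal to $\sigma$ form a space of signature $(1,11)$, which contains the non-zero vector $c+ic$ of
square $2q(c')\leq0$. On the affine hyperplane $\omega\cdot(c+ic)=2$ of this space, $\omega^2$ is therefore
unbounded above. Choose $\omega$ there with $\omega^2>4$. Then $P\cap\omega^\perp=E^a$ contains no
$(-2)$-class, so Theorem \ref{K3} provides $S$ and $\iota$. Replacing $\sigma$ by $\overline\sigma$ if
necessary, we ensure that $S^{[2]}$ lies in $\dM^o_L$. The period of $M'_c$ is $\sigma'$, so the last
assertion follows from \eqref{form}.
\end{proof}

\subsection{When the K3 surface has no $(-2)$-class}
\begin{prop}\label{nocurve}
Let $c$ be reduced with $c^2\leq-4$. Then no class $D=mc'+n_1\eps_1+n_2\eps_2$ with $m\neq0$ is a wall
divisor on $M'_c$.
\end{prop}
\begin{proof}
By \eqref{square} we have $q(c')\leq-4$, with equality only if $e^2=-4$. Suppose that $z\in\Pic(S)$ has
square $-2$, and write $z'=lc'$. Then $l\neq0$, because $z\notin E^a$, and
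$$-8=(z+iz)^2+(z-iz)^2=2l^2q(c')+(z-iz)^2.$$
This forces $l=\pm1$, $e^2=-4$ and $z=iz$. But then $e$ is divisible by $2$, which is impossible for a
vector of square $-4$. So $\dK_S=\dC_S$.

The reflection of $\omega$ in the negative vector $c+ic$ is therefore an invariant K\"ahler class
$\omega_-$, and $\omega_-\cdot c=-1$. By Lemma \ref{kahler}, $\omega'$ and $\omega_-'$ lie in the closure of
the K\"ahler cone of $M'_c$. They pair with $D$ to $2m$ and $-2m$. By convexity, $D$ is orthogonal to a
K\"ahler class.
\end{proof}

\subsection{When $c$ is the class of a rational curve}
In this subsection $c$ is reduced with $c^2=-2$. By Riemann--Roch, $c$ is effective. It has
$\omega$-degree $1$ and all curves of $S$ have integral degree, so $c$ is the class of an irreducible curve
$C\simeq\mathbb{P}^1$. We set
$$k:=C\cdot\iota(C)=y^2=-2-e^2\in\{-2,0,2\}.$$
A primitive class $D=mc'+n_1\eps_1+n_2\eps_2$ satisfies
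$$q(D)=(k-2)m^2-2n_1^2-2n_2^2,\qquad D_{U(2)^3}=my.$$
Its divisibility is $1$ if $m$ is odd and $k\neq-2$, and is $2$ otherwise. As $3$ and $6$ are not sums of
two squares, the elements of $\cW_0\cap\Pic(M'_c)$ are, up to sign, the following. The columns are labeled
by $(q,\div)$, and $j\in\{1,2\}$.
\begin{equation}\label{candidates}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
k & (-2,1) & (-4,2) & (-6,2) & (-12,2)\\ \hline
-2 & & c',\ \delta',\ \Sigma' & c'\pm\eps_j & \\ \hline
0 & c' & \delta',\ \Sigma' & & 2c'\pm\delta',\ 2c'\pm\Sigma'\\ \hline
2 & mc'\pm\eps_j & mc'\pm\delta',\ mc'\pm\Sigma' & & \\
 & (m\text{ odd}) & (m\text{ even}) & &
\end{array}
\end{equation}

\begin{lemme}\label{divisorial}
The following classes are wall divisors on $M'_c$: the classes $c'$ and $\delta'$ if $k=-2$, the class $c'$
if $k=0$, and the class $2c'-\delta'$ if $k=2$.
\end{lemme}
\begin{proof}
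If $\gamma^*D$ is effective, then so is $4D=\gamma_*\gamma^*D$. By \eqref{pullback}, this applies to $c'$,
$\delta'$ and $\Sigma'$. For $k=-2$ and $k=0$, we conclude with \eqref{candidates} and Lemma
\ref{tests} (c).

If $k=2$, the divisor $F:=C+\iota(C)$ has square $0$, so $\dO_S(F)$ has two independent sections
$\theta_1,\theta_2$ by Riemann--Roch. The section
$\theta_1\boxtimes\theta_2-\theta_2\boxtimes\theta_1$ on $S\times S$ is non-zero and vanishes along
$\Delta$. Hence $\gamma^*(2c'-\delta')=2(p_1^*F+p_2^*F-E_\Delta)$ is effective. Adding multiples of $c'$ to
$\delta'$ and to $2c'-\delta'$, and applying $\kappa$, we reach up to sign all the classes $mc'\pm\delta'$
and $mc'\pm\Sigma'$ with $m$ even. So Lemma \ref{tests} (c) applies again.
\end{proof}

We now consider the classes
$$\alpha_s:=\omega'-s(\delta'+\Sigma'),\qquad 0<s\leq1.$$
They are K\"ahler for small $s$ by Lemma \ref{kahler}. They all lie in the positive cone, since
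$q(\alpha_s)=2\omega^2-8s^2>0$. With $h=p_1^*\omega+p_2^*\omega$, we have
\begin{equation}\label{pairing}
\gamma^*\alpha_s=2h-2s(E_\Delta+E_\Gamma),\qquad
(\alpha_s,\,mc'+n_1\eps_1+n_2\eps_2)_q=2m+4sn_1.
\end{equation}

\begin{lemme}\label{segment}
\
\begin{itemize}
\item[(i)] The class $\alpha_1$ is not K\"ahler. If $k=\pm2$, neither is $\alpha_{1/2}$.
\item[(ii)] If $k=0$, then $\alpha_{1/2}$ is K\"ahler.
\end{itemize}
\end{lemme}
\begin{proof}
(i) Let $p\in C$ and let $B\subset Z$ be the strict transform of $C\times\{p\}$. We have $h\cdot B=1$. The
curve $B$ is not contained in $E_\Delta\cup E_\Gamma$, and it meets $E_\Delta$ above $(p,p)$. So
$\gamma^*\alpha_1\cdot B\leq0$. If $k\neq0$, we can take $p\in C\cap\iota(C)$. Then $B$ also meets
$E_\Gamma$ above $(\iota(p),p)$, and $\gamma^*\alpha_{1/2}\cdot B\leq0$.

(ii) Here $y^2=0$, $e^2=-2$, and $\Pic(S)$ is negative definite. The class of an irreducible curve of $S$
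is thus of the form $(my,e_1,e_2)$ with $m>0$, $e_1+e_2=me$ and $e_1^2+e_2^2=-2$. One of $e_1,e_2$ must
vanish, so this class is $c$ or $ic$. Hence the only curves on $S$ are $C$ and $\iota(C)$, and they are
disjoint.

By Theorem \ref{general} (iii), we have to show that $\gamma^*\alpha_{1/2}\cdot B>0$ for every irreducible
curve $B\subset Z$. If $B$ is contracted in $S\times S$, then $\gamma^*\alpha_s\cdot B$ is proportional to
$s$ and positive for small $s$, so we are done. Otherwise $h\cdot B>0$, and it suffices to prove
$$(E_\Delta+E_\Gamma)\cdot B\leq h\cdot B.$$
We may assume that $B$ meets $E_\Delta\cup E_\Gamma$ and, after applying $\id\times\iota$, that it meets
$E_\Delta$. Then $p_1(B)\cup p_2(B)$ is a connected curve, so it is $C$ or $\iota(C)$; say $C$. As
$C\times C$ does not meet $\Gamma$, we have $E_\Gamma\cdot B=0$. Let $f_1,f_2\colon\widetilde B\to C$ be the
maps induced by $p_1,p_2$ on the normalization of $B$, and let $d_1,d_2$ be their degrees. Then
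$h\cdot B=d_1+d_2$.

If $f_1\neq f_2$, then $E_\Delta\cdot B$ is the degree of the pull-back by $(f_1,f_2)$ of the diagonal of
$C\times C\simeq\mathbb{P}^1\times\mathbb{P}^1$, which is $d_1+d_2$. If $f_1=f_2$, then the pull-back of
$\dO(E_\Delta)$ to $\widetilde B$ is a line subbundle of $f_1^*T_S$, because $T_S$ is the normal bundle of
$\Delta$. Since $T_S|_C$ is an extension of $\dO_C(-2)$ by $\dO_C(2)$, its degree is at most
$2d_1=d_1+d_2$.
\end{proof}

\section{Monodromy orbits}\label{orbits}
We write $v\sim w$ when $v,w\in\Lambda$ lie in the same $\Mon$-orbit. Consider the sublattice
$$N:=U(2)^3\oplus2E_8(-1)\oplus\Z\delta'\oplus\Z\Sigma'
=\{v\in\Lambda\mid (v,\Lambda)_q\subset2\Z,\ q(v)\in4\Z\},$$
where $2E_8(-1)$ denotes the set of doubles of vectors of $E_8(-1)$. It contains $2\Lambda$, and the second
description shows that it is preserved by $O(\Lambda)$. With the form $\frac12q$, it is the even lattice
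$U^3\oplus E_8(-2)\oplus(-2)^2$, whose discriminant group is killed by $2$. So a primitive vector $v$ of
$N$ satisfies
\begin{equation}\label{divN}
\tfrac12(v,N)_q=\begin{cases}2\Z&\text{if $v_{U(2)^3}$ is divisible by $2$,}\\
\Z&\text{otherwise.}\end{cases}
\end{equation}
In particular, the last condition in Theorem \ref{main} is intrinsic, and $\cW_0$ is invariant under
$O(\Lambda)$.

\begin{prop}\label{criterion}
Let $v,w$ be primitive vectors of $N$ with $q(v)=q(w)$. Assume that $v\equiv w\pmod{2N}$, or that neither
$v_{U(2)^3}$ nor $w_{U(2)^3}$ is divisible by $2$. Then $v\sim w$.
\end{prop}
\begin{proof}
By \eqref{divN} and Theorem \ref{eichler}, it suffices to show that the transvections $t(u_j,a)$ of
$(N,\frac12q)$ come from $\Mon$. The map $x\mapsto x'$ is an isometry from $L^i$ onto the orthogonal
complement of $\Sigma'$ in $(N,\frac12q)$. Let $x\in L^i$ be orthogonal to $u_1$ and $u_2$. The transvection
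$t(u_j,x)$ of $L$ commutes with $i$. It preserves the orientation, being joined to the identity by the real
isometries $t(u_j,sx)$. So $t(u_j,x')\in\Mon$ by Corollary \ref{inherited}. Then also
$$t(u_j,\Sigma')=\kappa\circ t(u_j,\delta')\circ\kappa\in\Mon.$$
We conclude by the additivity of $t(u_j,a)$ in $a$.
\end{proof}

\begin{cor}\label{normalform}
Let $D\in\Lambda$ be primitive with $q(D)<0$. Then there is a reduced class $c$ such that
$$D\sim c',\qquad D\sim c'-\eps_1\qquad\text{or}\qquad D\sim2c'-\delta'.$$
\end{cor}
\begin{proof}
Let $v$ be the primitive vector of $N$ on the ray of $D$. Recall that every even integer is the square of a
primitive vector $y\in U$. If $v_{U(2)^3}$ is not divisible by $2$, take $c=(y,0,0)$ with $2y^2=q(v)$. Then
$v\sim c'$ by Proposition \ref{criterion}, and so $D\sim c'$.

Otherwise, $v$ is congruent modulo $2N$ to a vector $v_0=2e-a\delta'-b\Sigma'$ with $e\in E_8(-1)$ and
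$a,b\in\{0,1\}$. Applying $\kappa$, we may assume $a\geq b$. Only the class of $e$ modulo $2E_8(-1)$
matters. As $E_8$ has covering radius $1$ \cite[Chapter 4, Section 8.1]{CS}, we may assume
$e^2\in\{0,-2,-4\}$. Both $(v_0,N)_q$ and $q(N)$ lie in $4\Z$, so $q(v)-q(v_0)\in16\Z$. Take $c=(y,e,0)$
with $8y^2=q(v)-q(v_0)$, and put
$$w:=2y+v_0=2c'-a\delta'-b\Sigma'.$$
Then $q(w)=q(v)$ and $w\equiv v\pmod{2N}$. In particular $w\notin2N$, and $w$ is primitive in $N$ because
$y$ is primitive. Hence $v\sim w$. For $(a,b)=(0,0)$, $(1,1)$ and $(1,0)$, the primitive vector of $\Lambda$
on the ray of $w$ is respectively $c'$, $c'-\eps_1$ and $2c'-\delta'$. Its square $q(c')$, $q(c')-2$ or
$4q(c')-4$ is negative and $q(c')$ is even. So $q(c')\leq0$, and $c$ is reduced.
\end{proof}

\section{Determining the wall divisors}\label{end}
We now prove Theorem \ref{main}. Every orbifold of Nikulin-type has a marking which places it in
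$\dM^o_\Lambda$, and $\cW_0$ is invariant under $O(\Lambda)$. By Theorem \ref{general} (i), it is thus
enough to show that $\cW=\cW_0$. Both sets are $\Mon$-invariant and consist of primitive classes of negative
square, so we only have to compare them on the classes of Corollary \ref{normalform}. By \eqref{square},
these have the following invariants $(q,\div)$.
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c}
 & c' & c'-\eps_1 & 2c'-\delta'\\ \hline
c^2\leq-4,\ e=0 & (\leq-8,\,2) & (\leq-10,\,2) & (\leq-36,\,2)\\
c^2\leq-4,\ e\neq0 & (\leq-4,\,1) & (\leq-6,\,1) & (\leq-20,\,2)\\ \hline
c^2=-2,\ k=-2 & \boxed{(-4,2)} & \boxed{(-6,2)} & (-20,2)\\
c^2=-2,\ k=0 & \boxed{(-2,1)} & (-4,1) & \boxed{(-12,2)}\\
c^2=-2,\ k=2 & \text{isotropic} & \boxed{(-2,1)} & \boxed{(-4,2)}\\ \hline
c^2=0 & \text{isotropic} & (-2,2) & \boxed{(-4,2)}
\end{array}$$
The classes which belong to $\cW_0$ are exactly the boxed ones. Indeed, the boxed class of square $-12$ has
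$U(2)^3$-component $2y$, whereas a class of square $-12$ in the first row has the primitive
component $y$.

\medskip
\noindent\textbf{Step 1: the classes without a box are not in $\cW$.}
The first two rows are covered by Proposition \ref{nocurve}. Three classes of negative square remain, and
we apply Lemma \ref{tests} (a) to each of them.
\begin{itemize}
\item If $c^2=0$, then $c'=y\in N$, and Proposition \ref{criterion} gives
$2(c'-\eps_1)\sim\delta'-\Sigma'$. The latter class is orthogonal to the K\"ahler class of Lemma
\ref{kahler} with $s=t$.
\item If $k=-2$, then again $c'\in N$, and Proposition \ref{criterion} gives
$2c'-\delta'\sim\delta'-2\Sigma'$. The latter class is orthogonal to the K\"ahler class of Lemma
\ref{kahler} with $s=2t$.
\item If $k=0$, then $c'-\eps_1$ is orthogonal to $\alpha_{1/2}$ by \eqref{pairing}, and $\alpha_{1/2}$ is
K\"ahler by Lemma \ref{segment} (ii).
\end{itemize}
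This proves $\cW\subset\cW_0$.

\medskip
\noindent\textbf{Step 2: the boxed classes are in $\cW$.}
If $c^2=0$, then $2c'-\delta'\sim\delta'$ by Proposition \ref{criterion}. So Lemma \ref{divisorial} covers
all the boxes except $c'-\eps_1$ for $k=\pm2$ and $2c'-\delta'$ for $k=0$.

Let $c^2=-2$. By Lemmas \ref{segment} (i) and \ref{tests} (b), some primitive wall divisor
$D=mc'+n_1\eps_1+n_2\eps_2$ of $M'_c$ is orthogonal to a class $\alpha_s$, where $0<s\leq\frac12$ if
$k=\pm2$ and $0<s\leq1$ if $k=0$. By \eqref{pairing}, this means
$$m=-2sn_1.$$
By Step 1, $\pm D$ occurs in \eqref{candidates}. All the classes listed there satisfy $|n_1|\leq1$ and
$(m,n_1)\neq(0,0)$. After changing the sign of $D$, we therefore have $n_1=-1$ and $m=2s>0$.
\begin{itemize}
\item If $k=\pm2$, then $m=1$, and \eqref{candidates} gives $D=c'-\eps_1$.
\item If $k=0$, then \eqref{candidates} gives $D=2c'-\delta'$ or $D=2c'-\Sigma'$. These two classes are
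exchanged by $\kappa$, so both are wall divisors.
\end{itemize}
Hence $\cW_0\subset\cW$, and Theorem \ref{main} is proved. \qed

\end{document}
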